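\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[An elementary proof of $\epsilon$-regularity for Ricci solitons]{An elementary proof of $\epsilon$-regularity for four-dimensional shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge--Jiang \cite{GJ} proved an $\epsilon$-regularity theorem for $4$-dimensional shrinking Ricci solitons, with universal constants and no lower bound on volume. They reduced it to a theorem of Cheeger--Tian and Li, which rests on collapsing theory. We give a direct proof. The main observation is that the relevant domains have Euler characteristic zero because both terms in their Chern--Gauss--Bonnet formula are small. Nilpotent structures and equivariant chopping are therefore unnecessary. We also use no Cheeger--Colding theory, Sobolev inequality or Moser iteration. The argument covers the Einstein case, so it reproves the $\epsilon$-regularity theorem of Cheeger--Tian as well.
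\end{abstract}

\maketitle

\section{Introduction}

On an Einstein $4$-manifold, small $L^2$ curvature forces a pointwise curvature bound, however collapsed the metric may be. This is the following theorem from \cite{ChTi}.

\begin{theorem}[Cheeger--Tian]\label{t:CT}
There are universal constants $\epsilon,C>0$ with the following property. Let $(M^4,g)$ be complete with $\Ric=\lambda g$ and $|\lambda|\le 3$. If $r\le 1$ and $\int_{B_r(x)}|\Rm|^2\le\epsilon$, then $|\Rm|\le Cr^{-2}$ on $B_{r/2}(x)$.
\end{theorem}

Anderson \cite{An} had obtained this conclusion when the integral is small compared with $r^{-4}\Vol(B_r(x))$. To remove the volume factor, Cheeger--Tian combined the Chern--Gauss--Bonnet formula with the nilpotent structures of Cheeger--Fukaya--Gromov \cite{CFG}, an equivariant form of the chopping theorem of Cheeger--Gromov \cite{ChGr}, and the almost rigidity theory of Cheeger--Colding \cite{ChCo}.

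They conjectured an analogue for gradient Ricci solitons, that is, for solutions of
\begin{equation}\label{e:soliton}
\Ric+\nabla^2f=\lambda g,\qquad \lambda\in\mathbb R.
\end{equation}
All solitons in this paper are complete. A soliton is shrinking if $\lambda>0$. In that case $f$ attains its minimum at some point $p$, and we normalize $f(p)=0$. Huang \cite{Hu} adapted the argument of \cite{ChTi} to noncompact shrinking solitons, with constants depending on the distance to $p$. A universal $\epsilon$ was obtained by Ge--Jiang \cite[Theorem 1.2]{GJ}, and our aim is a simpler proof of their result.

\begin{theorem}[$\epsilon$-regularity, Ge--Jiang]\label{t:main}
There are universal constants $\epsilon,C>0$ with the following property. Let $(M^4,g,f,p)$ be a shrinking Ricci soliton with $0<\lambda\le1$. If $r\le1$ and $\int_{B_r(x)}|\Rm|^2\le\epsilon$, then
\begin{equation}\label{e:main}
\sup_{B_{r/2}(x)}|\Rm|\le C\,\frac{d(p,x)^2+1}{r^2}.
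\end{equation}
\end{theorem}

The proof in \cite{GJ} invokes the extension of Cheeger--Tian's work to metrics of bounded Ricci curvature, due to Li \cite{Li} and stated in \cite[Theorem 3.4]{GJ}. It thus depends on all the theories listed above. The recent local $\epsilon$-regularity theorem for Ricci flow of Li--Qu--Song--Wu \cite{LQSW} goes through the same result. Weber \cite{We} treats critical metrics with a transgression form in place of chopping, but he builds that form from a nilpotent structure. To our knowledge, every earlier proof of Theorem \ref{t:CT} or Theorem \ref{t:main} uses collapsing theory.

We deduce both theorems from a scale invariant statement in which $\lambda$ may have any sign.

\begin{theorem}\label{t:local}
There are universal constants $\epsilon,C>0$ such that if $(M^4,g,f)$ satisfies \eqref{e:soliton} and
\[
|\lambda|\le s^{-2},\qquad \sup_{B_s(y)}|\nabla f|\le s^{-1},\qquad \int_{B_s(y)}|\Rm|^2\le\epsilon,
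\]
then $|\Rm|(y)\le Cs^{-2}$.
\end{theorem}

Its proof uses classical comparison geometry, Shi's derivative estimates, Sard's theorem and the Chern--Gauss--Bonnet formula. No $\epsilon$-regularity theorem is assumed.

\begin{remark}
In \cite{ChTi,Hu} the nilpotent structure serves to show that a chopped domain $Z$ has $\chi(Z)=0$, and for this reason the chopping must be equivariant. However, the interior term in the Chern--Gauss--Bonnet formula for $Z$ is small by hypothesis. In the collapsed case, the estimate that one needs anyway for the boundary term shows that it is small too. Since $\chi(Z)$ is an integer, it vanishes. So $Z$ need not respect any structure, and Sard's theorem suffices to construct it.

The other savings come from blowing up first. The Ricci curvature then tends to zero by Taylor's formula along geodesics, and the almost rigidity theorem is replaced by Bochner's formula on a Euclidean ball.
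\end{remark}

\begin{remark}
The outline of the argument is still that of \cite{ChTi}: bound the $L^2$ curvature by the volume ratio, then find a convex hypersurface at an almost conical scale and conclude that $0<\chi<1$. In particular, Cheeger--Tian already use integrality in the second step. Our observation is that it also settles the first. Other borrowed ideas are credited where they appear.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{s:prelim} collects the standard tools. Section \ref{s:proof} contains three estimates, followed by the proofs of Theorems \ref{t:local} and \ref{t:main}. Section \ref{s:discussion} compares the argument with that of \cite{GJ}.

\section{Preliminaries}\label{s:prelim}

Manifolds are connected, complete and $4$-dimensional. We write $R$ for the scalar curvature and $|\Rm|^2=R_{ijkl}R_{ijkl}$. The letters $c,C$ denote positive universal constants which may change from line to line, and $C_m$ depends only on $m$.

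\subsection{Ricci solitons}
We begin with the gradient bound for the potential; compare \cite{CaZh,HaMu}.

\begin{lemma}\label{l:potential}
A shrinking soliton satisfies $|\nabla f|\le\lambda\, d(p,\cdot)+2\sqrt\lambda$.
\end{lemma}

\begin{proof}
The function $R+|\nabla f|^2-2\lambda f$ is constant \cite{Ha}, and its value at $p$ is $R(p)=4\lambda-\Delta f(p)\le4\lambda$. A complete shrinking soliton has $R\ge0$ \cite{Chen,Zh}. Hence $|\nabla f|\le G:=\sqrt{2\lambda f+4\lambda}$. Finally $G(p)=2\sqrt\lambda$ and $|\nabla G|=\lambda|\nabla f|/G\le\lambda$.
\end{proof}

\begin{definition}
A ball $B_s(y)$ in a soliton is \emph{admissible} if $|\lambda|\le s^{-2}$ and $|\nabla f|\le s^{-1}$ on it. It is \emph{regular} if, in addition, $|\Rm|\le s^{-2}$ on it.
\end{definition}

Both notions are scale invariant, as is $\int|\Rm|^2$. A ball of smaller radius contained in an admissible ball is admissible.

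\begin{lemma}\label{l:shi}
If $B_s(y)$ is regular, then $|\nabla^m\Rm|\le C_ms^{-2-m}$ on $B_{s/2}(y)$.
\end{lemma}

\begin{proof}
Let $s=1$, and let $\Phi_t$ be the flow of $\nabla f/(1-2\lambda t)$ with $\Phi_0={\rm id}$. For $-\frac1{16}\le t\le0$ it maps $B_{3/4}(y)$ into $B_1(y)$. So $(1-2\lambda t)\Phi_t^*g$ is a Ricci flow on $B_{3/4}(y)\times[-\frac1{16},0]$ with $|\Rm|\le2$. Shi's local estimates \cite{Shi}, \cite[\S13]{Ha} state that any such flow has $|\nabla^m\Rm|\le C_m$ on $B_{1/2}(y)$ at $t=0$. They require no volume bound.
\end{proof}

\subsection{Normal coordinates and smoothing}\label{ss:smoothing}
Let $B_1(y)$ be regular. On $\{|\xi|<\frac12\}\subset T_yM$ the pullback $\tilde g=\exp_y^*g$ satisfies
\begin{equation}\label{e:chart}
\tfrac12 g_{\rm Euc}\le\tilde g\le2g_{\rm Euc},\qquad|\partial^m\tilde g|\le C_m .
\end{equation}
This follows from Rauch's theorem, Lemma \ref{l:shi} and the differentiated Jacobi equation; see \cite{Ei}. Thus $\exp_y$ is a local isometry there, although it need not be injective. As in \cite{CGT}, every $z\in M$ satisfies
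\begin{equation}\label{e:multiplicity}
\#\{\xi:\ |\xi|<\tfrac18,\ \exp_y\xi=z\}\le C/\Vol(B_{1/8}(y)).
\end{equation}
Indeed, suppose $z$ has $n\ge1$ such preimages. Join $z$ to any $z'\in B_{1/8}(y)$ by a path of length less than $\frac14$. Its lifts end at $n$ distinct preimages of $z'$ in $\{|\xi|<\frac38\}$. Hence $n\Vol(B_{1/8}(y))\le\Vol_{\tilde g}\{|\xi|<\frac38\}\le C$.

Fix a smooth radial function $\psi\ge0$ on $\mathbb R^4$, supported in the unit ball, with integral $1$. The Riemannian convolution of Greene--Wu \cite{GW} is
\[
S_\sigma w(z)=\int_{T_zM}w(\exp_z(\sigma\xi))\,\psi(\xi)\,d\xi .
\]
It is an average of $w$ over $B_\sigma(z)$, and it commutes with local isometries. By \eqref{e:chart} and the inverse function theorem, applied to the exponential maps of $\tilde g$, there is a universal $\sigma_0\in(0,\frac1{100}]$ such that
\begin{equation}\label{e:kernel}
(S_{\sigma_0}w)(\exp_y\xi)=\int H(\xi,\xi')\,w(\exp_y\xi')\,d\xi'\qquad(|\xi|\le\tfrac14),
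\end{equation}
where $H$ is supported in $\{|\xi-\xi'|\le2\sigma_0\}$ and $|\partial^mH|\le C_m$. If $\sup_{B_1(y)}|\Rm|\to0$ along a sequence of regular balls, then $\tilde g\to g_{\rm Euc}$ by Rauch's theorem. By \eqref{e:chart} the convergence is smooth, so $H$ converges smoothly to the Euclidean convolution kernel.

After scaling, \eqref{e:kernel} shows that for any regular ball $B_s(y)$ the function $\varphi=S_{\sigma_0s}\mathbf 1_{B_{s/8}(y)}$ satisfies
\begin{equation}\label{e:bump}
0\le\varphi\le1,\quad\varphi=1\text{ on }B_{s/10}(y),\quad{\rm supp}\,\varphi\subset B_{s/5}(y),\quad|\nabla^m\varphi|\le C_ms^{-m}.
\end{equation}

\subsection{The Chern--Gauss--Bonnet formula and Sard's theorem}
By a \emph{domain} we mean a compact $4$-dimensional submanifold $Z$ with smooth, possibly empty, boundary. It need not be connected or orientable. Chern's formula \cite{Chern} (see also \cite{HaMu}) reads
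\begin{align}
32\pi^2\chi(Z)&=\int_Z\big(|\Rm|^2-4|\Ric|^2+R^2\big)+\int_{\partial Z}T,\label{e:CGB}\\
T&=16k_1k_2k_3+8(k_1K_{23}+k_2K_{13}+k_3K_{12}).\label{e:T}
\end{align}
Here the $k_a$ are the principal curvatures of $\partial Z$, positive for a Euclidean ball. The $K_{ab}$ are the sectional curvatures of $M$ on the planes spanned by the principal directions.

\begin{lemma}\label{l:sard}
Given $\Lambda,\eta>0$ there is $\delta(\Lambda,\eta)>0$ with the following property. If $h$ is a function on $\{|\xi|<2\}\subset\mathbb R^4$ with $\|h\|_{C^5}\le\Lambda$, then for some $a\in[-\eta,\eta]$ we have $|h+a|+|\partial h|\ge\delta(\Lambda,\eta)$ on $\{|\xi|\le1\}$.
\end{lemma}

\begin{proof}
Otherwise take $h_i$ for which the conclusion fails with $\delta=1/i$. A subsequence converges in $C^4_{\rm loc}$ to some $h$. By Sard's theorem for $C^4$ functions on $\mathbb R^4$, there is a regular value $-a\in[-\eta,\eta]$ of $h$. Then $|h+a|+|\partial h|$ has a positive minimum on $\{|\xi|\le1\}$, which contradicts the choice of $h_i$ for large $i$.
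\end{proof}

\section{The $\epsilon$-regularity theorem for Ricci solitons}\label{s:proof}

The first three subsections give estimates on a single soliton. We then apply them to a sequence of counterexamples to Theorem \ref{t:local}.

\subsection{Average $L^2$ curvature}
Our first estimate is a form of Anderson's theorem \cite{An}. The proof by point selection follows \cite{Ca} and \cite[Lemma 3.1]{GJ}.

\begin{lemma}\label{l:average}
Let $B_s(y)$ be admissible, with $\Ric\ge-s^{-2}$ on $B_{3s}(y)$. If $|\Rm|(y)\ge\mu s^{-2}$ for some $\mu\in(0,1]$, then
\[
\int_{B_s(y)}|\Rm|^2\ge c\mu^6s^{-4}\Vol(B_s(y)).
\]
\end{lemma}

\begin{proof}
Let $z$ maximize $(s-d(y,z))^2|\Rm|(z)$ on $\overline{B_s(y)}$, and put $t=\frac12(s-d(y,z))$. Then
\begin{equation}\label{e:pick}
B_t(z)\subset B_s(y),\qquad\sup_{B_t(z)}|\Rm|\le4|\Rm|(z),\qquad4t^2|\Rm|(z)\ge s^2|\Rm|(y).
\end{equation}
Define $\tau\le t$ by $4\tau^2|\Rm|(z)=\mu$. The ball $B_\tau(z)$ is regular, so Lemma \ref{l:shi} gives $|\Rm|\ge\mu\tau^{-2}/8$ on $B'=B_{c\mu\tau}(z)$. Since $B_s(y)\subset B_{2s}(z)\subset B_{3s}(y)$, the Bishop--Gromov inequality gives $\Vol(B')\ge c(\mu\tau/s)^4\Vol(B_s(y))$. Now integrate over $B'$.
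\end{proof}

\subsection{Ricci curvature estimates}
The next lemma is Landau's interpolation inequality applied to $f$ along geodesics.

\begin{lemma}\label{l:ricci}
If $L\ge4$ and $B_L(x)$ is admissible with $|\Rm|\le1$ on it, then $|\Ric|\le CL^{-1/2}$ on $B_{L/2}(x)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed geodesic starting in $B_{L/2}(x)$, and let $h=f\circ\gamma$. On $[0,\frac12]$ we have $|h'|\le L^{-1}$ and $h''=\lambda-\Ric(\gamma',\gamma')$. As $B_1(\gamma(0))$ is regular, Lemma \ref{l:shi} gives $|h'''|\le C$ there. With $\tau=L^{-1/2}$, Taylor's formula yields
\[
\tau|h''(0)|\le|h'(\tau)-h'(0)|+C\tau^2\le CL^{-1}.
\]
Since $|\lambda|\le L^{-2}$, the lemma follows.
\end{proof}

\subsection{Domains with small boundary term}
Here we prove the only chopping result that we need. The method goes back to Cheeger--Gromov \cite{ChGr}, and the induction over colors is also familiar from Donaldson \cite{Do}. Chopping at the curvature scale, and the estimate in Step 4 below, come from \cite{ChTi}; see also \cite{Hu,We}.

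\begin{proposition}\label{p:chop}
Let $B_{10r}(x)$ be admissible, with $\Ric\ge-r^{-2}$ on it. Then there is a domain $Z$ with $B_r(x)\subset Z\subset B_{2r}(x)$ and
\begin{equation}\label{e:chop}
\int_{\partial Z}|T|\le Cr^{-4}\Vol(B_{2r}(x))+\frac1{100}\int_{B_{3r}(x)}|\Rm|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Scale so that $r=1$, and write $B_t=B_t(x)$ and $d=d(x,\cdot)$. Let $s\in(0,\frac1{10}]$ be a parameter, to be fixed at the end. No constant below depends on it. The curvature scale
\[
\rho(y)=\max\{t\in(0,s]:\ |\Rm|\le t^{-2}\text{ on }B_t(y)\}
\]
is positive and $1$-Lipschitz. By Fubini's theorem there is $\ell\in[\frac54,\frac74]$ such that the shell $W=\{|d-\ell|\le\rho\}$, a compact subset of $\{1<d<2\}$, satisfies
\begin{equation}\label{e:shell}
\int_W\rho^{-4}\le4\int_{B_2}\rho^{-3}.
\end{equation}
We shall find $\partial Z$ as a level set inside $W$.

\smallskip
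\emph{Step 1: a defining function.}
Choose a maximal family of points $y_j\in\overline{B_2}$ for which the balls $B_{\rho_j/100}(y_j)$ are disjoint, where $\rho_j=\rho(y_j)$. The family is finite. Since $\rho$ is $1$-Lipschitz, the balls $D_j=B_{\rho_j/20}(y_j)$ cover $\overline{B_2}$, and $\frac45\rho_j\le\rho\le\frac65\rho_j$ on $U_j=B_{\rho_j/5}(y_j)$. So intersecting balls $U_j$ have comparable radii, and by Bishop--Gromov each meets fewer than $N$ others, with $N$ universal. Color the indices with $N$ colors so that balls $U_j$ of the same color are disjoint.

Let $\varphi_j$ be the function \eqref{e:bump} of the regular ball $B_{\rho_j}(y_j)$. Put $e_j=-1$ if $d(y_j)\le\ell$, and $e_j=1$ otherwise. For any numbers $a_j\in[-\frac12,\frac12]$, the function
\[
u=\sum_j(e_j+a_j)\varphi_j
\]
satisfies $|\nabla^mu|\le C_m\rho^{-m}$. If $y\in\overline{B_2}\setminus W$ and $\varphi_j(y)\ne0$, then $d(y,y_j)<\rho(y)$, so $e_j$ has the sign of $d(y)-\ell$. Also $\varphi_j(y)=1$ for some $j$. Therefore
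\begin{equation}\label{e:sign}
|u|\ge\tfrac12\ \text{ and $u$ has the sign of $d-\ell$}\quad\text{on }\overline{B_2}\setminus W.
\end{equation}

\smallskip
\emph{Step 2: transversality.}
We choose the $a_j$ so that, for a universal $\delta\in(0,\frac12]$,
\begin{equation}\label{e:transverse}
|u|+\rho|\nabla u|\ge\delta\quad\text{on }\overline{B_2}.
\end{equation}
Start with all $a_j=0$ and $\delta_0=\frac12$, and treat one color at a time. Suppose that $|u|+\rho|\nabla u|\ge\delta_{q-1}$ on every $D_j$ of color less than $q$. Changing the coefficients of color $q$ by at most $\eta$ changes $|u|+\rho|\nabla u|$ by at most $C\eta$. Take $\eta=\min\{\frac12,\delta_{q-1}/(2C)\}$, so that the lower bound $\delta_{q-1}/2$ persists on those balls.

Now let $j$ have color $q$. On $B_{\rho_j/10}(y_j)$ the change simply adds the constant $a_j$ to $u$. By \eqref{e:chart}, the function $h(\xi)=u(\exp_{y_j}(\rho_j\xi/20))$ on $\{|\xi|<2\}$ has $C^5$ norm at most a universal $\Lambda$. Lemma \ref{l:sard} provides $a_j\in[-\eta,\eta]$ for which the new $u$ satisfies $|u|+\rho|\nabla u|\ge c\,\delta(\Lambda,\eta)$ on $D_j$. Set $\delta_q=\min\{\delta_{q-1}/2,\,c\,\delta(\Lambda,\eta)\}$. After $N$ steps we obtain \eqref{e:transverse} with $\delta=\delta_N$.

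\smallskip
\emph{Step 3: the level set.}
For $|\tau|<\delta/2$ let $Z_\tau=\overline{B_2}\cap\{u\le\tau\}$. By \eqref{e:sign} and \eqref{e:transverse}, this is a domain with $B_1\subset Z_\tau\subset B_2$ and $\partial Z_\tau=W\cap\{u=\tau\}$. Its principal curvatures are bounded by $|\nabla^2u|/|\nabla u|\le C\rho^{-1}$, so $|T|\le C\rho^{-3}$. By the coarea formula,
\[
\int_{-\delta/2}^{\delta/2}\Big(\int_{\partial Z_\tau}|T|\Big)d\tau\le C\int_W\rho^{-3}|\nabla u|\le C\int_W\rho^{-4}.
\]
In view of \eqref{e:shell}, some $Z=Z_\tau$ satisfies $\int_{\partial Z}|T|\le C\int_{B_2}\rho^{-3}$.

\smallskip
\emph{Step 4: the integral of $\rho^{-3}$.}
For $0<t\le s$, take a maximal $2t$-separated subset $\{z_k\}$ of $\{z\in B_{2+t}:|\Rm|(z)>t^{-2}\}$. The balls $B_{3t}(z_k)$ cover $B_2\cap\{\rho<t\}$, while the balls $B_t(z_k)$ are disjoint and lie in $B_3$. By Bishop--Gromov and Lemma \ref{l:average} with $\mu=1$,
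\[
\Vol(B_2\cap\{\rho<t\})\le C\sum_k\Vol(B_t(z_k))\le Ct^4\int_{B_3}|\Rm|^2 .
\]
Consequently
\begin{align*}
\int_{B_2}\rho^{-3}&=s^{-3}\Vol(B_2)+3\int_0^st^{-4}\Vol(B_2\cap\{\rho<t\})\,dt\\
&\le s^{-3}\Vol(B_2)+Cs\int_{B_3}|\Rm|^2 .
\end{align*}
A sufficiently small universal $s$ now gives \eqref{e:chop}.
\end{proof}

\subsection{Proving Theorem \ref{t:local}}
We argue by contradiction.

\subsubsection{Blowing up}\label{sss:blowup}
If the theorem fails, there are admissible balls $B_{s_i}(y_i)$ in solitons $M_i$ with $\int_{B_{s_i}(y_i)}|\Rm|^2\to0$ and $s_i^2|\Rm|(y_i)\to\infty$. Let $x_i$ be the point $z$ of \eqref{e:pick}, and rescale so that $|\Rm|(x_i)=\frac14$. From now on $B_t=B_t(x_i)\subset M_i$. We obtain admissible balls $B_{L_i}$ with
\[
L_i\to\infty,\qquad\sup_{B_{L_i}}|\Rm|\le1,\qquad\int_{B_{L_i}}|\Rm|^2\to0 .
\]
Lemmas \ref{l:ricci} and \ref{l:average} give
\begin{equation}\label{e:collapse}
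\sup_{B_{L_i/2}}|\Ric|\to0,\qquad v_i:=\Vol(B_1)\le C\int_{B_1}|\Rm|^2\to0 .
\end{equation}
By Helly's selection theorem for monotone functions, we may assume that the limits
\[
\theta(r)=\lim_{i\to\infty}\frac{\Vol(B_r)}{v_i\,r^4},\qquad E(r)=\lim_{i\to\infty}\frac1{v_i}\int_{B_r}|\Rm|^2
\]
exist for all $r\ge1$. By Bishop--Gromov, $\theta$ is nonincreasing, with $\theta(1)=1$. The function $E$ is nondecreasing, and $c\le E(r)\le r^4$.

\subsubsection{The $L^2$ curvature is bounded by the volume ratio}\label{sss:energy}
We claim that
\begin{equation}\label{e:key}
E(r)\le C\theta(r)\qquad\text{for all }r\ge1 .
\end{equation}
Fix $r$, and for large $i$ let $Z_i$ be the domain given by Proposition \ref{p:chop}. The interior integral in \eqref{e:CGB} tends to zero. So does the boundary integral, by \eqref{e:chop} and \eqref{e:collapse}. Since $\chi(Z_i)$ is an integer, it vanishes for large $i$. Hence
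\[
\int_{B_r}|\Rm|^2\le4\int_{B_{2r}}|\Ric|^2+Cr^{-4}\Vol(B_{2r})+\frac1{100}\int_{B_{3r}}|\Rm|^2 .
\]
The Ricci term is $o(v_i)$ by \eqref{e:collapse}. Dividing by $v_i$ and passing to the limit gives $E(r)\le C\theta(r)+\frac1{100}E(3r)$. As $\theta$ is nonincreasing, $k$ iterations give
\[
E(r)\le2C\theta(r)+100^{-k}E(3^kr)\le2C\theta(r)+(81/100)^kr^4 .
\]
Letting $k\to\infty$ proves \eqref{e:key}.

\subsubsection{A convex domain at a large scale}\label{sss:convex}
By \eqref{e:key}, the limits $\theta_\infty$ and $E_\infty$ of $\theta(r)$ and $E(r)$ as $r\to\infty$ both lie in $[c,C]$. For each integer $k$ choose $i=i(k)$ sufficiently large and multiply the metric of $M_i$ by $k^{-2}$, keeping the number $v_i$ unchanged. After relabeling, this diagonal sequence has $v_i\to0$, the ball $B_{20}$ is admissible, $\sup_{B_{20}}|\Ric|\to0$, and
\begin{equation}\label{e:cone}
\frac{\Vol(B_t)}{v_i}\to\theta_\infty t^4,\qquad\frac1{v_i}\int_{B_t}|\Rm|^2\to E_\infty\qquad\text{for every }t>0 .
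\end{equation}
(One arranges \eqref{e:cone} for rational $t$, and monotonicity gives the rest.)

Write $d=d(x_i,\cdot)$. By \eqref{e:cone} and Bishop--Gromov,
\begin{equation}\label{e:lower}
\Vol(B_{1/8}(y))\ge cv_i\qquad\text{whenever }d(y)\le5 .
\end{equation}
On the other hand $\int_{B_6\setminus B_{1/2}}|\Rm|^2=o(v_i)$. So Lemma \ref{l:average} with $s=\frac12$ shows that
\begin{equation}\label{e:flat}
\sup_{\{1\le d\le5\}}|\Rm|\to0 .
\end{equation}
In particular, for large $i$ the ball $B_1(y)$ is regular for all $y$ in the annulus $A=\{2\le d\le4\}$. Put $w=d^2/2$ and $u=S_{\sigma_0}w$. Then $u$ is smooth near $A$.

\smallskip
\textbf{Claim:} $\ \sup_A\big(|\nabla^2u-g|+\big||\nabla u|-d\big|\big)\to0$.
\smallskip

By Laplacian comparison there are $\eta_i\to0$ such that the distribution $\nu_i=4+\eta_i-\Delta w$ is a nonnegative measure on $B_6$. Let $\zeta\ge0$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,5]$ and supported in $[0,6)$. By \eqref{e:cone},
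\begin{equation}\label{e:mass}
\begin{split}
\frac{\nu_i(B_5)}{v_i}&\le\frac1{v_i}\int_{B_6}\big((4+\eta_i)\zeta(d)+\zeta'(d)\,d\big)\\
&\longrightarrow4\theta_\infty\int_0^6\big(t^4\zeta(t)\big)'\,dt=0 .
\end{split}
\end{equation}

It suffices to prove the claim at an arbitrary sequence of points $y_i\in A$, after passing to a subsequence. Pull everything back by $\exp_{y_i}$ to $\Omega=\{|\xi|<\frac18\}\subset\mathbb R^4$. By \eqref{e:flat} and Subsection \ref{ss:smoothing}, the metrics converge smoothly to $g_{\rm Euc}$. Along a subsequence, $d\circ\exp_{y_i}$ converges uniformly to a positive $1$-Lipschitz function $\tilde d$. Set $\tilde w=\tilde d^{\,2}/2$.

By \eqref{e:multiplicity} and \eqref{e:lower}, the pullback of $\nu_i$ has mass at most $C\nu_i(B_5)/v_i$ on $\Omega$. So \eqref{e:mass} gives $\Delta\tilde w=4$ in the sense of distributions, and $\tilde w$ and $\tilde d$ are smooth. Lifting minimizing geodesics towards $x_i$ and passing to the limit, we see that $\tilde d$ decreases at unit rate along some segment issuing from each point. Thus $|\nabla\tilde d|=1$, that is, $|\nabla\tilde w|^2=2\tilde w$. Bochner's formula now gives $|\nabla^2\tilde w|^2=\frac12\Delta|\nabla\tilde w|^2=4$, and hence
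\[
|\nabla^2\tilde w-g_{\rm Euc}|^2=4-2\Delta\tilde w+4=0 .
\]
So $\tilde w$ is a quadratic polynomial, and Euclidean convolution with a radial kernel changes it only by a constant. By \eqref{e:kernel}, $u\circ\exp_{y_i}$ converges in $C^2$ near $0$ to $\tilde w$ plus a constant. This proves the claim.

\smallskip
Since $\sigma_0\le\frac1{100}$, we have $u<3$ on $\{d\le2\}$ and $u>7$ on $\{d\ge4\}$. By the claim, for large $i$ and every $\tau\in[3,7]$, the set $Z=\{u\le\tau\}$ is a domain with $B_2\subset Z\subset B_4$ whose principal curvatures lie in $[\frac15,1]$. Then \eqref{e:T} and \eqref{e:flat} give $0\le T\le C$ on $\partial Z$. By the coarea formula we can choose $\tau$ so that $\partial Z$ has area at most $C\Vol(B_4)\le Cv_i$.

By \eqref{e:cone} and the uniform convergence $\Ric\to0$, the interior integral in \eqref{e:CGB} equals $(E_\infty+o(1))v_i$. Therefore
\[
0<cv_i\le\chi(Z)\le Cv_i<1
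\]
for large $i$. This is impossible, and Theorem \ref{t:local} is proved.\qed

\subsection{Proving Theorem \ref{t:main}}
Take $\epsilon$ from Theorem \ref{t:local}. Let $y\in B_{r/2}(x)$, and define $s$ by
\[
s^{-1}=\max\big\{2r^{-1},\ \lambda\,d(p,x)+3\sqrt\lambda\big\}.
\]
Then $B_s(y)\subset B_r(x)$ and $\lambda\le s^{-2}$. As $r\le1$ and $\lambda\le1$, Lemma \ref{l:potential} gives
\[
|\nabla f|\le\lambda\,(d(p,x)+1)+2\sqrt\lambda\le s^{-1}\quad\text{on }B_s(y).
\]
Theorem \ref{t:local} yields $|\Rm|(y)\le Cs^{-2}\le C\big(r^{-2}+d(p,x)^2\big)$, which implies \eqref{e:main}.\qed

\begin{remark}
Theorem \ref{t:CT} is the case $f=0$, $s=r/2$ of Theorem \ref{t:local}.
\end{remark}

\section{Further discussions}\label{s:discussion}

Most of Section \ref{s:proof} replaces a result which \cite{GJ} quotes from \cite{ChTi,Li}. That result, \cite[Theorem 3.4]{GJ}, provides for each $\epsilon'>0$ constants $\delta,a>0$ with the following property. If $|\Ric|\le3$ on $B_1(x)$ and $\int_{B_1(x)}|\Rm|^2\le\delta$, then
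\[
\int_{B_s(x)}|\Rm|^2\le\epsilon's^{-4}\Vol(B_s(x))\quad\text{for some }s\in[a,1].
\]
A reader who grants it may stop our proof of Theorem \ref{t:local} at \eqref{e:collapse}. Applied to $B_{1/a}(x_i)$, rescaled to unit radius, it contradicts Lemma \ref{l:average} with $\mu=\frac14$ once $\epsilon'$ is small. Thus the reduction carried out in \cite{GJ} is also shortened: Lemma \ref{l:ricci} takes the place of the weighted integral estimates and Moser iteration in \cite[Lemma 3.6]{GJ}, and no Bakry--\'Emery volume comparison is needed.

Proposition \ref{p:chop} and Subsections \ref{sss:energy} and \ref{sss:convex} make the quoted result unnecessary for solitons. They use the derivative bounds of Lemma \ref{l:shi}, so we do not claim a new proof of that result for arbitrary metrics of bounded Ricci curvature.

\end{document}
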